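\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Highest weight vectors and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic. A theorem of R.~Tange says that the highest weight vectors for $\GL_n$ in the coordinate ring of a nilpotent orbit closure are pulled back from highest weight vectors for $\GL_r\times\GL_s$ on tuples of $r\times s$ matrices. We give a short proof which needs neither transmutation nor generators for the invariants of quivers. A highest weight vector lifts to an exterior algebra, where it is a sum of decomposable vectors. It is therefore a sum of determinants, and Cramer's rule shows that these are pull-backs. A comparison of monomials then gives Tange's explicit bases and spanning sets, in the characteristic free form due to Dent and Tange. The method also applies to several matrices under simultaneous conjugation.
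\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}. 13A50, 20G05.}
\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field, of any characteristic. We write $U_n$ for the upper unitriangular subgroup of $\GL_n$ and regard weights as elements of $\mathbb Z^n$. For a $\GL_n$-module $M$, the space of $U_n$-fixed vectors of weight $\chi$, the \emph{highest weight vectors}, is denoted by $M^{U_n}_\chi$. Groups act on functions by $(g\cdot f)(x)=f(g^{-1}\cdot x)$. Our subject is the action of $\GL_n$ by conjugation on the space $\Mat_n$ of $n\times n$ matrices and on the closure $\ov{\mc O}_\nu$ of the nilpotent orbit of Jordan type $\nu$. One of these closures is $\mc N_{n,m}=\{X\in\Mat_n\mid X^{m+1}=0\}$. The highest weights that occur have the form
$$\chi=[\lambda,\mu]=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1),$$
where $\lambda$ and $\mu$ are partitions of the same integer whose lengths satisfy $l(\lambda)+l(\mu)\le n$.

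Choose $r\ge l(\mu)$ and $s\ge l(\lambda)$ with $r+s\le n$. Let $\Mat_{rs}^m$ be the space of $m$-tuples of $r\times s$ matrices, on which $(g,h)\in\GL_r\times\GL_s$ acts by $A\mapsto gAh^{-1}$ in every component. Let
$$\varphi_m:\Mat_n\to\Mat_{rs}^m$$
send $X$ to the lower left $r\times s$ corners of $X,X^2,\ldots,X^m$. The main theorem of Tange's paper \cite[Thm.~1]{T} states that, for $\nu_1\le m+1$, every element of $k[\ov{\mc O}_\nu]^{U_n}_\chi$ is the pull-back along $\varphi_m$ of an element of
$$\mc H_m=k[\Mat_{rs}^m]^{U_r\times U_s}_{(-\mu^{\rm rev},\lambda)},$$
and of exactly one if $\ov{\mc O}_\nu=\mc N_{n,m}$ and $n\ge(m+1)\max(r,s)$. Here $\mu^{\rm rev}=(\mu_r,\ldots,\mu_1)$. In characteristic $0$ Tange also found a basis of $\mc H_m$ \cite[Thm.~4]{T}, and deduced explicit spanning sets for the conjugation action which had been announced by J.~Donin.

The proof of the first theorem in \cite{T} is based on Brylinski's transmutation \cite{Br}. It uses Donkin's generators for the invariants of a quiver, the Kashiwara--Vergne decomposition of the coordinate ring of the variety of pairs of matrices with $AB=0$, and a chain of good pairs of quotient varieties which passes through a larger general linear group and a determinantal variety. We use none of these. We lift a highest weight vector to an exterior algebra, where the highest weight vectors can be written down at once, and apply Cramer's rule to the determinants that result. Besides textbook facts, the one result we quote for this is Donkin's theorem that the ideal of $\ov{\mc O}_\nu$ has a good filtration. That theorem is also used in \cite{T} and is automatic in characteristic $0$. It serves only to extend a highest weight vector from $\ov{\mc O}_\nu$ to $\Mat_n$.

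Section~\ref{s.prelim} recalls the facts on good filtrations and exterior algebras that we need. Section~\ref{s.pullback} proves the pull-back theorem (Theorem~\ref{thm.pullback}) and its counterpart for $\Mat_n$. Section~\ref{s.bases}, on which the proof of Theorem~\ref{thm.pullback} does not depend, gives the basis of $\mc H_m$ (Theorem~\ref{thm.basis}) and the spanning sets. There a single lemma on leading monomials and the Littlewood--Richardson rule replace the theory of skew Specht modules developed in \cite[Sect.~3.1]{T}. We end with several matrices (Theorem~\ref{thm.several}).

The relation to other work is as follows. The determinants we arrive at were introduced by Boos and Reineke \cite[Sect.~5.2]{BR}. Boos \cite[Thm.~5.2]{Bo} proved over $\mathbb C$ that they generate the Borel semi-invariants of the nilpotent cone, by reduction to the theorem that semi-invariants of quivers are spanned by determinants \cite{DW,DZ,SV}. That theorem, and especially the argument of Derksen and Weyman, suggested Proposition~\ref{prop.lift}, but we do not use it. Lifting to exterior powers by means of good filtrations is a technique of Donkin \cite{Don2}, and Lemma~\ref{lem.exterior} is a known form of skew Howe duality, cf.\ \cite{ABW}. Dent and Tange \cite{DT} extended the basis theorem to all characteristics using filtrations of Kouwenhoven and Clausen; they quote the pull-back theorem from \cite{T}. The index set of the basis and the idea of proving independence by triangularity are taken from \cite{T}, which follows Donin. Leading monomials of the coefficients of a block determinant were used for tensor product algebras by Howe, Tan and Willenbring \cite{HTW}.

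\section{Preliminaries}\label{s.prelim}
We keep $\lambda,\mu,\chi,r,s,n$ as in the introduction, and $m$ is a positive integer. A partition is identified with its Young diagram. A box $a=(a_1,a_2)$ lies in row $a_1$ and column $a_2$, and boxes are listed row by row whenever an order is needed. The transpose of $\gamma$ is $\gamma'$ and its Schur function is $s_\gamma$. We put $V=k^n$, with standard basis $e_1,\ldots,e_n$.

\subsection{Good filtrations}
Let $G$ be $\GL_n$ or $\GL_n\times\GL_n$ and let $U$ be its upper unitriangular subgroup. Our modules are rational and finite dimensional, or else graded, in which case we argue degree by degree. For $\psi$ dominant, $\Delta(\psi)$ is the Weyl module and $\nabla(\psi)$ the induced module. A module is \emph{good} if it has a filtration with quotients of the form $\nabla(\psi)$. We quote three facts.
\begin{enumerate}[(G1)]
\item We have $M^U_\psi\cong\Hom_G(\Delta(\psi),M)$. The module $M$ is good if and only if $\Ext^1_G(\Delta(\psi),M)=0$ for all dominant $\psi$. In that case $\dim M^U_\psi$ is the coefficient of the Weyl character of $\psi$ in the character of $M$ \cite[II.2.13, II.4.16]{Jan}.
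\item Tensor products of good modules are good \cite[II.4.21]{Jan}.
\item The ideal of $\ov{\mc O}_\nu$ in $k[\Mat_n]$ is a good $\GL_n$-module \cite[Thm.~2.2a(ii)]{Don1}.
\end{enumerate}
By (G1) and the long exact sequence for $\Ext$, a surjection $E\to M$ with good kernel maps $E^U_\psi$ onto $M^U_\psi$ for all $\psi$. Conversely, if $E$ is good and a surjection $E\to M$ maps $E^U$ onto $M^U$, then its kernel is good.

The induced modules for $\GL_n\times\GL_n$ are the outer tensor products of those for $\GL_n$. So by (G2) a good $\GL_n\times\GL_n$-module is good for the diagonal $\GL_n$. The modules $\ext^iV$ and $\det^{-1}$ are induced modules. Hence $\ext(V\ot W)\cong(\ext V)^{\ot\dim W}$ is good for every finite dimensional space $W$ with trivial action, and so are its graded pieces and their twists by powers of $\det$.

\subsection{Highest weight vectors in an exterior algebra}
\begin{lem}\label{lem.exterior}
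Let $W$ be as above and let $\gamma$ be a partition with $l(\gamma)\le n$. Then $\big(\ext(V\ot W)\big)^{U_n}_\gamma$ is spanned by the vectors
$$\omega_\gamma(w)=\bigwedge_{(i,j)\in\gamma}e_i\ot w_j\,,\qquad w=(w_1,\ldots,w_{\gamma_1})\in W^{\gamma_1}.$$
\end{lem}
\begin{proof}
Column $j$ of $\gamma$ contributes $(e_1\ot w_j)\wedge\cdots\wedge(e_{\gamma'_j}\ot w_j)$, so $\omega_\gamma(w)$ is $U_n$-fixed of weight $\gamma$. Let $f_1,\ldots,f_N$ be a basis of $W$. The character of $\ext(V\ot W)$ is $\prod_i(1+z_i)^N=\sum_\kappa s_\kappa(z)s_{\kappa'}(1^N)$ by \cite[I.4]{Mac}. By (G1) the dimension of our space is therefore the number of maps $S:\gamma\to\{1,\ldots,N\}$ which increase strictly along rows and weakly down columns.

Write $w_j=\sum_lw_{lj}f_l$. For such an $S$, the coefficient of $\bigwedge_{(i,j)\in\gamma}e_i\ot f_{S(i,j)}$ in $\omega_\gamma(w)$ is $\prod_i\det(w_{S(i,j),j'})_{1\le j,j'\le\gamma_i}$. For the lexicographic order with $w_{11}>w_{12}>\cdots>w_{21}>\cdots$ its leading monomial is $\prod_{(i,j)\in\gamma}w_{S(i,j),j}$, and this monomial determines $S$. So these coefficients are linearly independent functions of $w$, and the $\omega_\gamma(w)$ span a space of the required dimension.
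\end{proof}

\section{Determinants and pull-backs in arbitrary characteristic}\label{s.pullback}
Let $x(l)_{ij}$ be the coordinate functions of the $l$-th matrix on $\Mat_{rs}^m$ and let $y(1),\ldots,y(m)$ be $\mu_1\times\lambda_1$ matrices of indeterminates. Put
$$D_m(x,y)=\det\Big(\sum_{l=1}^mx(l)_{r+1-a_1,\,b_1}\;y(l)_{a_2,\,b_2}\Big)_{a\in\mu,\ b\in\lambda}\,,$$
and let $\mc D_m\subseteq k[\Mat_{rs}^m]$ be the span of the coefficients of $D_m$ as a polynomial in $y$. An element of $U_s$ adds to column $b$ of this matrix multiples of the columns indexed by the boxes above $b$. An element of $U_r$ does the same for the rows. Diagonal matrices rescale the rows and columns, and multiply $D_m$ by the character $(-\mu^{\rm rev},\lambda)$. Thus $\mc D_m\subseteq\mc H_m$.

If $g\in\GL_n$ is upper triangular, with lower right $r\times r$ block $g_1$ and upper left $s\times s$ block $g_2$, then $\varphi_m(gXg^{-1})=(g_1,g_2)\cdot\varphi_m(X)$. So the pull-back $\varphi_m^*$ maps $\mc H_m$ into $k[\Mat_n]^{U_n}_\chi$.

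We now produce all of $k[\Mat_n]^{U_n}_\chi$ from determinants of a different kind. Let $c\ge\max(\mu_1,1)$ be an integer and put $C=k^c$ and $W=C\oplus C$. For $X\in\Mat_n$ define
$$\rho_X:V\ot W=(V\ot C)\oplus(V\ot C)\to V\ot C,\qquad(u,u')\mapsto u+(X\ot1)u'.$$
The partition $\gamma=\chi+(c,\ldots,c)$ has $nc$ boxes. For $w\in W^{\gamma_1}$ let $F_w(X)$ be the determinant of the $nc\times nc$ matrix with columns $\rho_X(e_i\ot w_j)$, $(i,j)\in\gamma$.

\begin{prop}\label{prop.lift}
Every $f\in k[\Mat_n]^{U_n}_\chi$ which is homogeneous of degree $d\le c$ is a linear combination of the $F_w$.
\end{prop}
\begin{proof}
Let $(g,h)\in\GL_n\times\GL_n$ act on $\Mat_n$ by $X\mapsto gXh^{-1}$, and on $V\ot W$ by $g$ on the first summand and by $h$ on the second. Put $E=\ext^{nc}(V\ot W)\ot\det(g)^{-c}$ and define $\theta:E\to k[\Mat_n]$ by
$$\theta(z_1\wedge\cdots\wedge z_{nc})(X)=\det(\rho_Xz_1\,|\cdots|\,\rho_Xz_{nc}).$$
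Since $\rho_X\circ(g,h)=(g\ot1)\circ\rho_{g^{-1}Xh}$, the map $\theta$ is equivariant. It sends the good summand
$$E_d=\ext^{nc-d}(V\ot C)\ot\ext^d(V\ot C)\ot\det(g)^{-c}$$
of $E$ into the degree $d$ piece $k[\Mat_n]_d$.

Take subsets $I_j,J_j\subseteq\{1,\ldots,n\}$ with $|I_j|=|J_j|$, for $1\le j\le c$, and let $f_1,\ldots,f_c$ be the standard basis of $C$. Form the exterior product of the $(e_i\ot f_j,0)$ with $i\notin I_j$ and the $(0,e_i\ot f_j)$ with $i\in J_j$. Its image under $\theta$ is a block diagonal determinant. Up to sign it is the product over $j$ of the minors of $X$ with rows $I_j$ and columns $J_j$, empty minors being $1$. As $d\le c$, we obtain every monomial of degree $d$, so $\theta(E_d)=k[\Mat_n]_d$. If all the minors are lower left corner minors, then the exterior product is fixed by $U_n\times U_n$.

Products of such corner minors span $k[\Mat_n]_d^{U_n\times U_n}$. Indeed, let $w_0$ be the antidiagonal permutation matrix. The matrices $uw_0\delta u'$ with $u,u'\in U_n$ and $\delta$ diagonal are dense in $\Mat_n$, so a highest weight vector is determined by its value at $w_0$ and its weight $\kappa$ for the second factor. This $\kappa$ is a partition of $d$, and the product of the corner minors of sizes $\kappa'_1,\kappa'_2,\ldots$ has weight $\kappa$ and is nonzero at $w_0$.

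It follows that the kernel of $\theta:E_d\to k[\Mat_n]_d$ is good for $\GL_n\times\GL_n$, and hence for the diagonal $\GL_n$. So $f$ is the image of an element of $E^{U_n}_\chi=\big(\ext^{nc}(V\ot W)\big)^{U_n}_\gamma$. Now apply Lemma~\ref{lem.exterior} and note that $\theta(\omega_\gamma(w))=F_w$.
\end{proof}

\begin{thm}[{\cite[Thm.~1]{T}}]\label{thm.pullback}
Let $\nu$ be a partition of $n$ with $\nu_1\le m+1$. Then the pull-back
$$k[\Mat_{rs}^m]^{U_r\times U_s}_{(-\mu^{\rm rev},\lambda)}\to k[\ov{\mc O}_\nu]^{U_n}_\chi$$
along $\varphi_m$ is surjective, even on the subspace $\mc D_m$. It is bijective if $\ov{\mc O}_\nu=\mc N_{n,m}$ and $n\ge(m+1)\max(r,s)$.
\end{thm}
\begin{proof}
By (G3) every element of $k[\ov{\mc O}_\nu]^{U_n}_\chi$ extends to an element of $k[\Mat_n]^{U_n}_\chi$. So by Proposition~\ref{prop.lift} it is enough to show that each $F_w$ agrees on $\ov{\mc O}_\nu$ with an element of $\varphi_m^*(\mc D_m)$.

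Write $w_j=(w_j',w_j'')$ for $1\le j\le\gamma_1=c+\lambda_1$. Let $(K_0\,|\,L_0)$ be the matrix with columns $w_j'$ and $(K_1\,|\,L_1)$ the matrix with columns $w_j''$, where $K_0$ and $K_1$ are $c\times c$. Since $F_w$ depends polynomially on $w$, the $F_w$ with $w$ in a dense subset have the same span as all of them. We may therefore assume that $K_0$ is invertible. Put
$$K(X)=1\ot K_0+X\ot K_1,\qquad L(X)=1\ot L_0+X\ot L_1 .$$
Then $\rho_X(e_i\ot w_j)$ is column $(i,j)$ of the matrix $(K(X)\,|\,L(X))$. The diagram $\gamma$ is obtained from the $n\times c$ rectangle by removing the boxes $\bar a=(n+1-a_1,c+1-a_2)$, $a\in\mu$, and attaching $\lambda$ on the right. So $\pm F_w(X)$ is the determinant of $K(X)$ after its columns $\bar a$, $a\in\mu$, have been replaced by the columns $b\in\lambda$ of $L(X)$. If $K(X)$ is invertible, then multiplication by $K(X)^{-1}$ turns the remaining columns into standard basis vectors. This gives Cramer's rule
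\begin{equation}\label{eq.cramer}
F_w(X)=\pm\det K(X)\cdot\det\Big(\big(K(X)^{-1}L(X)\big)_{\bar a,b}\Big)_{a\in\mu,\ b\in\lambda}\,.
\end{equation}

Let $X\in\ov{\mc O}_\nu$. Then $X^{m+1}=0$, and by triangularising $X$ we see that $\det K(X)=(\det K_0)^n\ne0$. Define matrices $H_l$, independent of $X$, by the power series expansion $(K_0+\zeta K_1)^{-1}(L_0+\zeta L_1)=\sum_{l\ge0}\zeta^lH_l$. Then
\begin{equation}\label{eq.series}
\big(K(X)^{-1}L(X)\big)_{\bar a,b}=\sum_{l\ge0}(X^l)_{n+1-a_1,\,b_1}\,(H_l)_{c+1-a_2,\,b_2}\,.
\end{equation}
The terms with $l>m$ vanish. So does the term with $l=0$, because $n+1-a_1>n-r\ge s\ge b_1$. Hence on $\ov{\mc O}_\nu$ we have
$$F_w(X)=\pm(\det K_0)^n\,D_m(\varphi_m(X),y),\qquad\text{where }y(l)_{ij}=(H_l)_{c+1-i,\,j}\,.$$
This proves surjectivity.

For the last assertion it suffices that $\varphi_m(\mc N_{n,m})$ is dense in $\Mat_{rs}^m$. Reflecting matrices in the antidiagonal if necessary, we may assume $r\le s$. Let $(A_1,\ldots,A_m)\in\Mat_{rs}^m$ with $A_1$ of rank $r$. Write $V=V_0\oplus\cdots\oplus V_m\oplus V'$ with each $V_l$ a copy of $k^s$. Let $X$ map $V_l$ identically onto $V_{l+1}$ for $l<m$ and be zero on $V_m\oplus V'$. Let $\pi:V\to k^r$ be $A_l$ on $V_l$ for $l\ge1$ and zero on $V_0\oplus V'$; it is surjective. Extend the standard basis of $V_0$ to a basis of $\ker\pi$, and append preimages of the standard basis of $k^r$. In this basis the lower left corner of $X^l$ is $\pi X^l|_{V_0}=A_l$. Since also $X^{m+1}=0$, the tuple lies in $\varphi_m(\mc N_{n,m})$.
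\end{proof}

\begin{cor}\label{cor.DH}
We have $\mc H_m=\mc D_m$.
\end{cor}
\begin{proof}
Neither space depends on $n$, so we may take $n$ large and $\ov{\mc O}_\nu=\mc N_{n,m}$. Then the pull-back is injective on $\mc H_m$ and surjective on $\mc D_m$.
\end{proof}

\begin{cor}\label{cor.module}
Put $R=k[\Mat_n]^{\GL_n}$. If $m\ge n-1$, then $\varphi_m^*(\mc D_m)$ generates the $R$-module $k[\Mat_n]^{U_n}_\chi$.
\end{cor}
\begin{proof}
Let $f\in k[\Mat_n]^{U_n}_\chi$ be homogeneous of degree $d$, and write it as a linear combination of functions $F_w$ with $K_0$ invertible. Then \eqref{eq.cramer} and \eqref{eq.series} hold in the ring of formal power series in the entries of $X$, and $\det K(X)\in R$. Modulo terms of degree $>d$ we may cut off \eqref{eq.series} at $l=d$. By the Cayley--Hamilton theorem each $X^l$ is an $R$-linear combination of $1,X,\ldots,X^m$, and the identity matrix contributes nothing, as before. So modulo such terms $F_w(X)$ equals $\pm\det K(X)\,D_m(\varphi_m(X),y)$ for certain matrices $y(l)$ with entries in $R$. This function lies in $R\,\varphi_m^*(\mc D_m)$. That subspace is graded, since each coefficient of $D_m$ pulls back to a homogeneous function. Hence it contains $f$.
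\end{proof}

\begin{rem}
In characteristic $0$ complete reducibility replaces (G1)--(G3), and the corner minors are not needed. The proof of Theorem~\ref{thm.pullback} then consists of Lemma~\ref{lem.exterior}, the surjectivity of $\theta$ on $E_d$, and the computation above.
\end{rem}

\section{Bases and spanning sets}\label{s.bases}
\subsection{Leading monomials}
A \emph{matching} is a pair $(Q,\alpha)$ consisting of a map $Q:\mu\to\{1,\ldots,m\}$ and a bijection $\alpha:\mu\to\lambda$. We put $P=Q\circ\alpha^{-1}$ and
$$x^{Q,\alpha}=\prod_{a\in\mu}x(Q(a))_{r+1-a_1,\,\alpha(a)_1}\,,\qquad y^{Q,\alpha}=\prod_{a\in\mu}y(Q(a))_{a_2,\,\alpha(a)_2}\,.$$
Then $D_m=\sum\sgn(\alpha)\,x^{Q,\alpha}y^{Q,\alpha}$, summed over all matchings. Let $v_{Q,\alpha}\in\mc D_m$ be $\sgn(\alpha)$ times the coefficient of the monomial $y^{Q,\alpha}$ in $D_m$.

Let $C_\mu$ and $C_\lambda$ be the groups of column preserving permutations of $\mu$ and $\lambda$. Their product acts on matchings by $(\pi,\sigma)\cdot(Q,\alpha)=(Q\pi^{-1},\sigma\alpha\pi^{-1})$, and two matchings lie in the same orbit exactly when they have the same $y$-monomial. So the element
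$$u_{Q,\alpha}=\sum_{\pi\in C_\mu,\ \sigma\in C_\lambda}\sgn(\pi)\,\sgn(\sigma)\prod_{a\in\mu}x(Q(a))_{r+1-\pi(a)_1,\,\sigma(\alpha(a))_1}\,,$$
which is called $u_{\nu,P,Q,\alpha}$ in \cite{T}, is $v_{Q,\alpha}$ times the order of the stabiliser of $(Q,\alpha)$.

For boxes $a,b$ write $a\le b$ if $a_1\le b_1$ and $a_2\le b_2$. A tableau is \emph{ordered} if it is weakly increasing for $\le$. A matching is \emph{admissible} if $P$ and $Q$ are ordered and for all $a,b\in\mu$ with $Q(a)=Q(b)$ the following hold.
\begin{enumerate}[(A1)]
\item If $a\le b$, then $\alpha(b)_1-\alpha(a)_1\ge b_1-a_1$.
\item If $\alpha(b)$ is strictly below $\alpha(a)$ in the same column, then $b_1>a_1$ and $b_2\le a_2$.
\end{enumerate}
Condition (A1) says that $a\mapsto\alpha(a)_1$ is a semistandard tableau on each of the skew diagrams $Q^{-1}(l)$. Two admissible matchings are \emph{equivalent} if they have the same $P$, the same $Q$ and the same map $a\mapsto\alpha(a)_1$. The systems of admissible representatives for the $m$-tuples of special semistandard tableaux in \cite[Thm.~4]{T}, taken over all $P$ and $Q$, are systems of representatives for this equivalence.

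We order the variables so that $x(l)_{r+1-i,j}$ is larger when $(l,i,j)$ is lexicographically smaller, and we use the resulting lexicographic order on monomials.

\begin{lem}\label{lem.leading}
If $(Q,\alpha)$ is admissible, then the leading term of $v_{Q,\alpha}$ is $x^{Q,\alpha}$.
\end{lem}
\begin{proof}
Let $(\tilde Q,\beta)$ be a different matching with the same $y$-monomial. We must show that $x^{\tilde Q,\beta}<x^{Q,\alpha}$. Let $Z$ be the set of $a\in\mu$ with $(\tilde Q(a),\beta(a))\ne(Q(a),\alpha(a))$. Then $\beta(Z)=\alpha(Z)$, and we may cancel the factors outside $Z$ from the $x$-monomials and from the $y$-monomials. Put
$$\tau(a)=(Q(a),a_1,\alpha(a)_1),\qquad\tilde\tau(a)=(\tilde Q(a),a_1,\beta(a)_1).$$
Let $(l,i,j)$ be the lexicographically least value of $\tau$ on $Z$, and let $Z_0\subseteq Z$ be the set where it is attained. It suffices to show that any $z\in Z$ with $\tilde\tau(z)\le(l,i,j)$ has $\tilde\tau(z)=(l,i,j)$, lies in $Z_0$, and is not the rightmost box of $Z_0$.

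Since the $y$-monomials agree, there is $a\in Z$ with
$$(Q(a),a_2,\alpha(a)_2)=(\tilde Q(z),z_2,\beta(z)_2).$$
There is also $b\in Z$ with $\alpha(b)=\beta(z)$. From $\tilde\tau(z)\le(l,i,j)\le\tau(a)$ we get $Q(a)=\tilde Q(z)=l$ and $z_1\le i\le a_1$. So $z\le a$ and $Q(z)\le l$. By minimality $Q(z)=l$, $z_1=i$ and $\alpha(z)_1\ge j$. Using (A1) and $\tilde\tau(z)\le(l,i,j)$ again, we find
$$\alpha(b)_1=\beta(z)_1\le j\le\alpha(z)_1\le\alpha(a)_1 .$$
Thus $\alpha(b)$ lies weakly above $\alpha(a)$ in the same column. As $P$ is ordered, $Q(b)\le l$, so by minimality $Q(b)=l$ and $b_1\ge i$. Either $b=a$ or (A2) applies, and in both cases $b_2\ge a_2=z_2$. Hence $z\le b$, and (A1) gives
$$j\ge\alpha(b)_1\ge\alpha(z)_1+(b_1-i)\ge j .$$
So $\tilde\tau(z)=\tau(z)=\tau(b)=(l,i,j)$. Finally $b\ne z$, for otherwise the two matchings would agree at $z$. So $b$ is a box of $Z_0$ strictly to the right of $z$.
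\end{proof}

\subsection{The basis theorem}
Write $a\preceq b$ if $a_1\le b_1$ and $a_2\ge b_2$. A bijection $\alpha:F\to E$ of skew diagrams is a \emph{picture} if both $\alpha$ and $\alpha^{-1}$ take $\le$ to $\preceq$. Zelevinsky's form of the Littlewood--Richardson rule says that the number of pictures $F\to E$ is the scalar product $\la s_F,s_E\ra$ of the skew Schur functions \cite[Thm.~1]{Z1}. For this version of the definition see \cite[App.~2]{Z2} and \cite{vL}.

\begin{thm}[{\cite[Thm.~4]{T}, \cite{DT}}]\label{thm.basis}
Let $(Q,\alpha)$ run through any system of representatives for the equivalence classes of admissible matchings. Then the $v_{Q,\alpha}$ form a basis of $k[\Mat_{rs}^m]^{U_r\times U_s}_{(-\mu^{\rm rev},\lambda)}$. In characteristic $0$ so do the $u_{Q,\alpha}$.
\end{thm}
\begin{proof}
For an admissible matching the pairs $(Q(a),\alpha(a)_1)$ weakly increase, lexicographically, along each row of $\mu$. So $x^{Q,\alpha}$ determines $Q$ and the map $a\mapsto\alpha(a)_1$. These determine the content of each row of $P$, and hence $P$. By Lemma~\ref{lem.leading} our elements therefore have distinct leading monomials and are linearly independent. It remains to see that there are at least $\dim\mc H_m$ classes.

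By Corollary~\ref{cor.DH}, $\dim\mc H_m$ is the rank over $k$ of the integer matrix of coefficients of $D_m$. So it is at most its value in characteristic $0$. By the Cauchy identity and the branching rule for skew Schur functions \cite[I.4, I.5]{Mac}, that value is
$$\sum_{\kappa^1,\ldots,\kappa^m}\la s_\mu,s_{\kappa^1}\cdots s_{\kappa^m}\ra\la s_\lambda,s_{\kappa^1}\cdots s_{\kappa^m}\ra=\sum_{P,Q}\ \prod_{l=1}^m\la s_{Q^{-1}(l)},s_{P^{-1}(l)}\ra .$$
Here the $\kappa^l$ are partitions, and $P$ and $Q$ are ordered tableaux of shapes $\lambda$ and $\mu$ with entries $\le m$. The right hand side counts the matchings with $P$ and $Q$ ordered for which every restriction $Q^{-1}(l)\to P^{-1}(l)$ of $\alpha$ is a picture.

These matchings are admissible and pairwise inequivalent. Indeed, let $\alpha$ be a picture and let $b$ be strictly below $a$ in the same column. Then $\alpha(b)$ is in a strictly lower row than $\alpha(a)$, since otherwise $\alpha(b)\le\alpha(a)$ and so $b\preceq a$. This gives (A1), and the same observation for $\alpha^{-1}$ gives (A2). Moreover $\alpha^{-1}$ lists the preimage of each row in increasing order for $\preceq$, so a picture is determined by the map $a\mapsto\alpha(a)_1$.
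\end{proof}

The pull-back $\varphi_m^*(v_{Q,\alpha})$ is homogeneous of degree $\sum_aQ(a)$. So Theorem~\ref{thm.pullback} and Corollary~\ref{cor.module} now give the spanning sets of \cite{T} and \cite{DT}.

\begin{cor}
The pull-backs along $\varphi_m$ of the basis elements in Theorem~\ref{thm.basis} are homogeneous. They span $k[\ov{\mc O}_\nu]^{U_n}_\chi$ if $\nu_1\le m+1$, and they generate the $k[\Mat_n]^{\GL_n}$-module $k[\Mat_n]^{U_n}_\chi$ if $m\ge n-1$.\qed
\end{cor}

\subsection{Several matrices}
Let $\GL_n$ act on the space $\Mat_n^q$ of tuples $(X_1,\ldots,X_q)$ by simultaneous conjugation, and now put $R=k[\Mat_n^q]^{\GL_n}$. Choose nonempty words $M_1,\ldots,M_m$ in the $X_i$ such that every word is an $R$-linear combination of $1,M_1,\ldots,M_m$. Such words exist, because the covariants $\Mat_n^q\to\Mat_n$ form a noetherian $R$-module. In characteristic $0$ one may take all nonempty words of length $<n^2$, by the Razmyslov--Procesi theorem. Let $\psi:\Mat_n^q\to\Mat_{rs}^m$ be given by the lower left $r\times s$ corners of $M_1,\ldots,M_m$. The next result was obtained in characteristic $0$ in \cite[Thm.~5]{T}, where the case of prime characteristic was left open.

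\begin{thm}\label{thm.several}
The pull-backs along $\psi$ of the basis elements in Theorem~\ref{thm.basis} generate the $R$-module $k[\Mat_n^q]^{U_n}_\chi$.
\end{thm}
\begin{proof}
These pull-backs are homogeneous highest weight vectors, as for $\varphi_m$. Let $f\in k[\Mat_n^q]^{U_n}_\chi$ have multidegree $(d_1,\ldots,d_q)$. For each $i$ let $\theta_i:E_{d_i}\to k[\Mat_n]_{d_i}$ be the surjection from the proof of Proposition~\ref{prop.lift}, formed with a space $C_i$ of dimension $\ge\max(d_i,\mu_1,1)$. Its source and kernel are good, and hence so is its target \cite[II.4.17]{Jan}. The kernel of $\bigotimes_i\theta_i$ is filtered by tensor products of such modules, so it is good by (G2). Thus $f$ lifts to a highest weight vector in $\bigotimes_iE_{d_i}$.

Put $C=\bigoplus_iC_i$, $c=\dim C$ and $W=C^{q+1}$. Define $\theta$ and $F_w$ as before, now using the map $(u_0,\ldots,u_q)\mapsto u_0+\sum_i(X_i\ot1)u_i$ in place of $\rho_X$. Embed $C_i\oplus C_i$ in the components $0$ and $i$ of $W$. Exterior multiplication then maps $\bigotimes_iE_{d_i}$ equivariantly to $\ext^{nc}(V\ot W)\ot\det^{-c}$. Its composite with $\theta$ is $\pm\bigotimes_i\theta_i$, since the determinants involved are block diagonal. By Lemma~\ref{lem.exterior}, $f$ is a linear combination of the $F_w$.

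Formula \eqref{eq.cramer} holds with $K=1\ot K_0+\sum_iX_i\ot K_i$ and $L=1\ot L_0+\sum_iX_i\ot L_i$, where we may again assume $K_0$ invertible. We have $\det K\in R$, and $K^{-1}L$ is a formal sum $\sum_MM\ot H_M$ over all words $M$. The proof of Corollary~\ref{cor.module}, with $M_1,\ldots,M_m$ in place of $X,\ldots,X^m$, now shows that $f\in R\,\psi^*(\mc D_m)$.
\end{proof}

\end{document}
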